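\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\srind}{\hat r_{\mathrm{ind}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\slot}{slot}
\DeclareMathOperator{\name}{name}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\setlist{itemsep=0.1em, topsep=0.3em}

\title{On the induced Ramsey number of trees and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every $n$-vertex tree has induced Ramsey number $n^{1+o(1)}$,
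  lowering the exponent in Beck's bound $O(n^2 \log^2 n)$ to its optimal value.
  The same holds for planar graphs and for all graphs excluding a fixed minor,
  with no restriction on the degrees.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{induced Ramsey} for a graph $H$ if, however the edges of
$G$ are coloured with two colours, some induced subgraph of $G$ is a
monochromatic copy of $H$. In the 1970s, Deuber~\cite{De}, Erd\H{o}s, Hajnal,
and P\'osa~\cite{EHP}, and R\"odl~\cite{Ro} independently proved that every $H$
has such a graph. The least possible number of vertices of $G$ is the
\emph{induced Ramsey number} $\rind(H)$, and the least possible number of edges
is the \emph{induced size-Ramsey number} $\srind(H)$. A recent theorem of
Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM} says that $\rind(H)
\leq 2^{O(n)}$ for all $n$-vertex graphs $H$.

Far smaller bounds hold when $H$ has bounded degree. {\L}uczak and
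R\"odl~\cite{LR} showed that $\rind(H)$ is then polynomial in $n$, and both
parameters are known to be linear for cycles, by Haxell, Kohayakawa, and
{\L}uczak~\cite{HKL}, for bounded-degree trees, by Gir\~ao and Hurley~\cite{GH},
and for graphs of bounded degree and treewidth, by Hunter and Sudakov~\cite{HS}.
For ordinary Ramsey numbers, vertices of large degree do no harm: Lee~\cite{Lee}
proved a linear bound for all graphs of bounded degeneracy. In the induced
setting they do, and even the case of trees has remained open.

This case was first studied in 1990 by Beck~\cite{Be}, who proved that every
$n$-vertex tree $T$ satisfies
\[
  \rind(T) = O(n^2 \log^2 n) \qquad \text{and} \qquad \srind(T) = O(n^3 \log^4 n).
\]
As far as we know, neither exponent has been lowered since. In particular, the
bound $\srind(T) = O(\Delta^2 n)$ of Gir\~ao and Hurley~\cite{GH} for trees of
maximum degree $\Delta$ is again cubic when $\Delta$ is linear. From below,
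there are trees whose size-Ramsey number is already $\Omega(n^2)$
(see~\cite{Be}), and Fox and Sudakov~\cite{FS} showed that $\rind(T)/n$ tends to
infinity if $T$ contains both a star and a matching of linear size. For planar
graphs, the best upper bound we know of is the polynomial one, with an
unspecified exponent, which follows from their result~\cite{FS} on graphs of
bounded degeneracy. Here we determine the correct exponent in all of these
problems.

\begin{theorem}\label{thm:main}
  For every fixed $t$, every $n$-vertex graph $H$ with no $K_t$-minor satisfies
  $\rind(H) \leq n^{1+o(1)}$.
\end{theorem}

By the result of Fox and Sudakov, this cannot be improved to $O(n)$, even for
trees. A graph on $n^{1+o(1)}$ vertices has at most $n^{2+o(1)}$ edges, so we
also match the quadratic lower bound for the number of edges.

\begin{corollary}
  Over all $n$-vertex trees, the maximum induced Ramsey number is $n^{1+o(1)}$
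  and the maximum induced size-Ramsey number is $n^{2+o(1)}$. The same is true
  over all $n$-vertex planar graphs.
\end{corollary}

In our proof, one host graph and one colour serve for all $H$ at once. It
therefore gives a Ramsey version of the theorem that $K_t$-minor-free graphs
have induced-universal graphs on $n^{1+o(1)}$ vertices, which was proved
recently by Dujmovi\'c, Gavoille, Joret, Micek, Morin, and Wood~\cite{DGJMMW}
following the planar case~\cite{DEGJMM}. Unlike them, we do not obtain an
explicit error term.

The exponent $2$ in Beck's bound on $\rind(T)$ is the limit of what a binomial
random graph $G_{N,p}$ can give. Indeed, suppose that $N$ is polynomial in $n$
and that $T$ has a vertex of degree $n/2$. The host must have an independent set
of order $n/2$, which requires $p = O(\log n/n)$, and a vertex of degree at
least $n/2$, which requires $pN = \Omega(n)$. Hence $N = \Omega(n^2/\log n)$.

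Conlon, Nenadov, and Truji\'c~\cite{CNT} overcame a similar barrier for the
size-Ramsey number of the grid. They start from a Ramsey graph for a much
simpler pattern and replace its vertices by large sets and its edges by sparse
bipartite graphs. A colouring of this blow-up is transferred to the small graph,
and the grid is then wrapped around the monochromatic pattern found there.
Hunter and Sudakov~\cite{HS} used blow-ups of this kind, with parts of constant
order, to find induced copies of bounded-degree graphs. We follow the same plan,
starting from an induced Ramsey graph for a pattern of constant order. However,
the bipartite graphs in~\cite{CNT, HS} are random, whereas we need graphs that
have both large degrees and many large induced matchings, that is,
Ruzsa--Szemer\'edi graphs~\cite{RS}.

To build them, we use the geometric idea of Behrend~\cite{Beh}, in a form close
to that of Alon, Moitra, and Sudakov~\cite{AMS}. Take two copies of the box $Q =
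[q]^d$ and join two points if they are at a certain popular distance. If the
vector $y$ has this length and $z$ runs over a hyperplane orthogonal to $y$,
then, by Pythagoras' theorem, the pairs $(z+y, z)$ form an induced matching. The
vertices of our host are tuples of points of $Q$. In any colouring, we find a
large monochromatic structure in which, up to fixed shifts, adjacent tuples must
be equal in certain coordinates. The point is that we may choose these
coordinates freely for each edge of the pattern, so that matchings, stars, and
everything in between are available in a single colour. It then remains to label
the vertices of $H$ by short tuples in such a way that equalities between
coordinates identify the edges. We obtain the labels from separators and fit
them into the monochromatic structure by dependent random choice.

\section{Definitions and key lemmas}

This section contains the three ingredients of the proof: the blow-up, a
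cleaning lemma for dense sets of tuples, and a decomposition of minor-free
graphs. The blow-up is based on the induced Ramsey theorem, in its multicolour
form.

\begin{theorem}[\cite{De, EHP, Ro}]\label{thm:induced}
  For every graph $F$ and every $r \geq 2$, there is a graph $R$ such that every
  $r$-colouring of the edges of $R$ has a monochromatic copy of $F$ which is an
  induced subgraph of $R$.
\end{theorem}

We say that two tuples $z, z' \in Q^K$ \emph{agree on} $A \subseteq [K]$ if $z_s
= z'_s$ for all $s \in A$. The following lemma constructs the host and transfers
its colouring to the pattern $F$, and so plays the role of
\cite[Lemma~2.3]{CNT}. We use averaging for the transfer in place of sparse
regularity.

\begin{lemma}\label{lem:blow-up}
  Let $b, K \geq 1$ and $r \geq 2$ be integers and let $\delta > 0$. Let $F$ be
  a graph and let $(A_f)_{f \in V(F)}$ be sets of order at most $b$ whose union
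  is $[K]$. Then there are integers $q \geq 2$ and $C_0$ such that, for every
  sufficiently large $d$, writing $Q = [q]^d$ and $m = |Q|$, there is a graph
  $\Gamma$ on $C_0 m^b$ vertices with the following property.

  For every $r$-colouring of the edges of $\Gamma$, there are a colour $c$, a
  set $Z \subseteq Q^K$ with $|Z| \geq m^{K-\delta}$, and maps $\psi_f \colon Z
  \to V(\Gamma)$, $f \in V(F)$, such that, for all $f, g \in V(F)$ and $z, z'
  \in Z$,
  \begin{enumerate}[label=\textup{(A\arabic*)}, leftmargin=4em]
    \item\label{A:equal} $\psi_f(z) = \psi_g(z')$ if and only if $f = g$ and $z,
      z'$ agree on $A_f$;
    \item\label{A:edge} if $fg \in E(F)$, then $\psi_f(z)\psi_g(z)$ is an edge
      of $\Gamma$ of colour $c$;
    \item\label{A:induced} if $\psi_f(z)\psi_g(z') \in E(\Gamma)$, then $fg \in
      E(F)$ and $z, z'$ agree on $A_f \cap A_g$.
  \end{enumerate}
\end{lemma}

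\begin{proof}
  Let $R$ be given by Theorem~\ref{thm:induced} and put $C_0 = |V(R)|$. Call the
  elements of $\Pi = V(R) \times [b]$ \emph{positions}, let $J = |\Pi|$, and
  choose $q$ with $q^{\delta/2} \geq 2^J$.

  Replace each $x \in V(R)$ by its own copy $V_x$ of $Q^b$. A \emph{transversal}
  is an element $X \in Q^\Pi$, which we view as a choice of one vertex $X_x =
  (X_{(x,1)}, \dotsc, X_{(x,b)})$ from each $V_x$. Its \emph{shape} is the
  matrix $(\|X_\pi - X_{\pi'}\|^2)_{\pi, \pi' \in \Pi}$ of squared Euclidean
  distances. Each entry takes at most $dq^2$ values, so some shape $\sigma$ is
  shared by at least $m^J/(dq^2)^{J^2}$ transversals. For every $xy \in E(R)$,
  join $u \in V_x$ to $v \in V_y$ if
  \[
    \|u_i - v_j\|^2 = \sigma\big((x,i),(y,j)\big) \qquad \text{for all } i, j \in [b].
  \]
  Let $\Gamma$ be the graph with these edges and no others. Every transversal of
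  shape $\sigma$ spans a copy of $R$ in $\Gamma$.

  Now let the edges of $\Gamma$ be $r$-coloured. Each transversal of shape
  $\sigma$ defines a colouring of $R$ and hence a colour $c$ and an induced
  embedding of $F$ into $R$ whose edges all have colour $c$. There are at most
  $rC_0^{|V(F)|}$ possible outcomes. We keep only the transversals with the most
  common one, and from now on regard $F$ as an induced subgraph of $R$.

  For each $f \in V(F)$, choose distinct positions $\pi(f,s) \in \{f\} \times
  [b]$, one for each $s \in A_f$. For each $s \in [K]$, let $\pi_s$ be one of
  the positions $\pi(f,s)$. The \emph{record} of a transversal $X$ consists of
  \begin{itemize}
    \item the point $X_\pi$, for each position $\pi$ not of the form $\pi(f,s)$;
    \item the shift $y_{f,s} = X_{\pi(f,s)} - X_{\pi_s}$, for each $f \in V(F)$
      and $s \in A_f$;
    \item the inner product $\langle X_{\pi_s}, y_{f,s} \rangle$, for each $f
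      \in V(F)$ and $s \in A_f$.
  \end{itemize}
  The shifts at the $K$ positions $\pi_1, \dotsc, \pi_K$ are zero. Every other
  position contributes a vector with at most $(2q)^d = 2^d m$ possible values,
  and each inner product has at most $2dq^2$ possible values. There are
  therefore at most $(2^d m)^{J-K}(2dq^2)^J$ records. Of the remaining
  transversals, we keep only those with the most common record. Each of these is
  determined by the tuple $z = (X_{\pi_1}, \dotsc, X_{\pi_K})$, and we let $Z$
  be the set of all such tuples. For large $d$,
  \[
    |Z| \geq \frac{m^J}{(dq^2)^{J^2} \cdot rC_0^{|V(F)|} \cdot (2^d m)^{J-K}(2dq^2)^J}
    \geq \frac{m^K}{2^{dJ} d^{O(1)}} \geq m^{K-\delta},
  \]
  since $2^{dJ} \leq m^{\delta/2}$.

  For $z \in Z$ with corresponding transversal $X$, set $\psi_f(z) = X_f \in
  V_f$. The entry of this vertex in position $\pi(f,s)$ is $z_s + y_{f,s}$ and
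  its other entries do not depend on $z$, which gives \ref{A:equal}.
  Property~\ref{A:edge} holds by the choice of $c$ and of the copy of $F$.

  For \ref{A:induced}, suppose that $\psi_f(z)$ and $\psi_g(z')$ are adjacent.
  Then $fg$ is an edge of $R$ and so, as $F$ is induced in $R$, an edge of $F$.
  Let $s \in A_f \cap A_g$ and $y = y_{f,s} - y_{g,s}$. The definition of
  $\Gamma$, applied to the edges $\psi_f(z)\psi_g(z')$ and $\psi_f(z)\psi_g(z)$,
  gives
  \[
    \|z_s - z'_s + y\|^2 = \sigma\big(\pi(f,s), \pi(g,s)\big) = \|y\|^2.
  \]
  As $z$ and $z'$ come from transversals with the same record, we also have
  $\langle z_s - z'_s, y \rangle = 0$. Hence $\|z_s - z'_s\|^2 = 0$.
\end{proof}

For $z \in Q^K$, $s \in [K]$, and $x \in Q$, let $z[s \gets x]$ be the tuple
obtained from $z$ by changing its $s$th coordinate to $x$. Given $\eta > 0$, a
set $Z \subseteq Q^K$ is \emph{$(s,D)$-flexible} if, for any $z^1, \dotsc, z^D
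\in Z$ (not necessarily distinct), there are at least $|Q|^{1-\eta}$ elements $x
\in Q$ such that $z^i[s \gets x] \in Z$ for all $i \in [D]$. The next lemma is a
variant of a result of Fox, Sankar, Simkin, Tidor, and
Zhou~\cite[Section~2]{FSSTZ}, which extends to hypergraphs a form of dependent
random choice used by Kostochka and Sudakov~\cite{KS}. We repeat their argument
with the parameters that we need.

\begin{lemma}\label{lem:flexible}
  For all integers $K, D \geq 1$ and every $\eta \in (0,1)$, there is $\delta >
  0$ such that the following holds whenever $m = |Q|$ is sufficiently large.
  Every $Z \subseteq Q^K$ with $|Z| \geq m^{K-\delta}$ has a non-empty subset
  which is $(s,D)$-flexible for all $s \in [K]$.
\end{lemma}

\begin{proof}
  Put $D_K = D$ and, for $s = K, \dotsc, 1$ in turn, let $u_s = \lceil (KD_s +
  1)/\eta \rceil$ and $D_{s-1} = (u_s+1)D_s$. Put $\delta_K = 1/2$,
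  $\delta_{s-1} = \delta_s/(u_s+2)$, and $\delta = \delta_0$. We find sets $Z =
  Z_0 \supseteq Z_1 \supseteq \dotsb \supseteq Z_K$ such that $|Z_s| \geq
  m^{K-\delta_s}$ and $Z_s$ is $(j,D_s)$-flexible for all $j \in [s]$. The set
  $Z_K$ is then as required.

  Given $Z_{s-1}$, write $u = u_s$, choose $x_1, \dotsc, x_u \in Q$
  independently and uniformly at random, and let
  \[
    Z_s = \{z \in Z_{s-1} : z[s \gets x_k] \in Z_{s-1} \text{ for all } k \in [u]\}.
  \]
  Partition $Q^K$ into lines on which only the $s$th coordinate varies. A line
  with $\rho m$ points in $Z_{s-1}$ has, in expectation, $\rho^{u+1} m$ points
  in $Z_s$. By convexity, $\mathbb{E}|Z_s| \geq m^{K-(u+1)\delta_{s-1}}$.

  Call $(z^1, \dotsc, z^{D_s}) \in Z_{s-1}^{D_s}$ \emph{bad} if fewer than
  $m^{1-\eta}$ elements $x$ satisfy $z^i[s \gets x] \in Z_{s-1}$ for all $i$. A
  given bad tuple lies entirely in $Z_s$ with probability at most $m^{-\eta u}$,
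  so the probability that some bad tuple does is at most $m^{KD_s - \eta u} \leq
  1/m$. Since $|Z_s| \leq m^K$ always, we may fix an outcome in which $Z_s$
  contains no bad tuple and
  \[
    |Z_s| \geq m^{K-(u+1)\delta_{s-1}} - m^{K-1} \geq m^{K-\delta_s}.
  \]

  If $z \in Z_s$ and $z[s \gets x] \in Z_{s-1}$, then $z[s \gets x] \in Z_s$.
  Thus $Z_s$ is $(s,D_s)$-flexible. Finally, let $j < s$ and $z^1, \dotsc,
  z^{D_s} \in Z_s$. The $D_{s-1}$ tuples $z^i$ and $z^i[s \gets x_k]$ all belong
  to $Z_{s-1}$, so there are at least $m^{1-\eta}$ elements $x$ such that all of
  them stay in $Z_{s-1}$ when their $j$th coordinate is changed to $x$. For each
  such $x$ and each $i$, we have $z^i[j \gets x] \in Z_s$. Hence $Z_s$ is also
  $(j,D_s)$-flexible.
\end{proof}

We now turn to the graph $H$. All that we need to know about excluded minors is
the following theorem of DeVos, Ding, Oporowski, Sanders, Reed, Seymour, and
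Vertigan, whose case $k = 2$ was used for adjacency labelling by Gavoille and
Labourel~\cite{GL}. It is trivial for trees, and for planar graphs it follows
from Baker's layering argument~\cite{Ba}.\footnote{Theorem~\ref{thm:main}
therefore holds for every class of graphs satisfying the conclusion of
Theorem~\ref{thm:partition}.}

\begin{theorem}[\cite{DDOSRSV}]\label{thm:partition}
  For all $t, k \geq 2$, there is $w$ such that the vertex set of every
  $K_t$-minor-free graph can be partitioned into $k$ (possibly empty) parts so
  that deleting any one part leaves a graph of treewidth at most $w$.
\end{theorem}

We combine this with a standard separator property of graphs of bounded
treewidth.

\begin{lemma}\label{lem:separator}
  Let $G$ be a graph of treewidth at most $w$ and let $s \geq 1$ be real. Then
  there is a set $S$ of at most $(w+1)|V(G)|/s$ vertices such that every
  component of $G - S$ has at most $s$ vertices.
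\end{lemma}

\begin{proof}
  If $|V(G)| \leq s$, take $S = \emptyset$. Otherwise, root a tree-decomposition
  of width at most $w$ and pick a lowest node for which the union $W$ of the
  bags at or below it has more than $s$ vertices. Once the bag of this node is
  deleted, every component meeting $W$ lies in $W$ and has at most $s$ vertices.
  Add this bag to $S$ and apply induction to $G - W$.
\end{proof}

A \emph{family of pieces} in $H$ is a finite indexed family $\cP$ of non-empty
subsets of $V(H)$. Pieces with different indices count as different, even if
they are equal as sets. Two pieces \emph{touch} if they share a vertex or are
joined by an edge of $H$, and this relation defines the \emph{touching graph} on
$\cP$. If $H$ is oriented, then $N^+[u]$ denotes the set consisting of $u$ and
its out-neighbours.

In the proof of Theorem~\ref{thm:main}, each piece will receive one of roughly
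$M$ values at random, and the label of a vertex will list the values of the
pieces containing it. In the next lemma, \ref{B:sparse} keeps the labels short,
while \ref{B:keys} and \ref{B:sum} ensure that each vertex shares enough values
with each of its out-neighbours to almost identify it.

\begin{lemma}\label{lem:pieces}
  For every $t \geq 2$ and $\eta > 0$, there are positive integers $a$, $b$, and
  $C$ with $b \leq (1+\eta)a$ such that the following holds. Let $H$ be a
  $K_t$-minor-free graph on $n$ vertices and let $M = n^{1/a}$. Then there are
  an orientation of $H$, a family of pieces $\cP$, and a collection of subsets
  of $\cP$, called \emph{keys}, each with one \emph{owner} in $V(H)$, such that
  \begin{enumerate}[label=\textup{(B\arabic*)}, leftmargin=4em]
    \item\label{B:sparse} every vertex lies in at most $b$ pieces and the
      touching graph is $C$-degenerate;
    \item\label{B:keys} every piece of a key contains the owner of that key and,
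      whenever $p \in N^+[u]$, the vertex $p$ owns a key all of whose pieces
      contain $u$;
    \item\label{B:sum} for every $g \geq 1$ and all keys $\kappa_1, \dotsc,
      \kappa_g$,
      \[
        \sum_\kappa M^{-|\kappa \setminus (\kappa_1 \cup \dotsb \cup \kappa_g)|} \leq \frac{Cg}{M},
      \]
      where the sum is over all keys $\kappa$ whose owner owns none of
      $\kappa_1, \dotsc, \kappa_g$.
  \end{enumerate}
  In particular, by \ref{B:sparse} and \ref{B:keys}, every vertex owns at most
  $2^b$ keys.
\end{lemma}

\begin{proof}
  Let $k = \lceil 5/\eta \rceil$ and $h = k+4$, and let $w$ be given by
  Theorem~\ref{thm:partition} for $\binom{h}{2}$ parts. Set
  \[
    L = 2h(hw+1), \quad a = kL, \quad b = (h+1)L, \quad \text{and} \quad \nu = n^{1/L} = M^k,
  \]
  so that $b/a = 1 + 5/k \leq 1+\eta$. Let $C$ be sufficiently large in terms of
  $h$ and $w$.

  Index the parts given by Theorem~\ref{thm:partition} as $Y_{ij}$, where $ij$
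  runs over the two-element subsets of $[h]$. For $i \in [h]$, let $H_i = H -
  \bigcup_{j \neq i} Y_{ij}$. Every vertex is missing from exactly two of the
  graphs $H_i$, so any two vertices lie together in at least $k$ of them. Each
  $H_i$ has treewidth at most $w$ and so has an orientation with all out-degrees
  at most $w$. Orient each edge of $H$ as in the first $H_i$ that contains it.
  Then $|N^+[u]| \leq hw+1$ for every $u$.

  Fix $i \in [h]$. We partition $V(H_i)$ into sets $S_1^i, \dotsc, S_L^i$ and,
  for $0 \leq j < L$, define \emph{$j$-cells}, each of order at most $n/\nu^j$.
  The only $0$-cell is $V(H_i)$. For $j = 1, \dotsc, L-1$, apply
  Lemma~\ref{lem:separator} with $s = n/\nu^j$ to the graph induced by each
  $(j-1)$-cell, and let $S_j^i$ be the union of the resulting sets. The
  $j$-cells are the vertex sets of the components of $H_i - (S_1^i \cup \dotsb
  \cup S_j^i)$. Finally, let $S_L^i$ consist of all remaining vertices. For $0
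  \leq j < \ell \leq L$, every $j$-cell $W$ satisfies
  \begin{equation}\label{eq:cell}
    |W \cap S_\ell^i| \leq \frac{(w+1)|W|}{n/\nu^\ell} \leq (w+1)\nu^{\ell-j}.
  \end{equation}
  Indeed, the first inequality is trivial for $\ell = L$, and otherwise it
  follows by summing over the $(\ell-1)$-cells contained in $W$.

  The \emph{star} of a vertex $p$ in $H_i$ is the set $\{u \in V(H_i) : p \in
  N^+[u]\}$. Let $\cP_i$ consist of the $j$-cells of $H_i$ for $1 \leq j < L$
  and two copies of the star of each $p \in V(H_i)$, all regarded as different
  pieces. Let $\cP$ be the disjoint union of $\cP_1, \dotsc, \cP_h$. For each
  pair $(u,p)$ with $p \in N^+[u]$, choose a set $I$ of exactly $k$ indices $i$
  for which $u, p \in V(H_i)$. The key of $(u,p)$ consists, for each $i \in I$,
  of the cells in $\cP_i$ which contain both $u$ and $p$, and the two copies in
  $\cP_i$ of the star of $p$. Its owner is $p$. A key contains no stars other
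  than those of its owner, so the owner is well defined, and \ref{B:keys} holds.

  Every vertex lies in at most $hL + 2h(hw+1) = b$ pieces. For $i \neq j$, all
  pieces in $\cP_i \cup \cP_j$ are connected sets in $H - Y_{ij}$. Take a
  tree-decomposition of this graph of width at most $w$ and replace each bag by
  the set of pieces in $\cP_i \cup \cP_j$ that meet it. The result is a
  tree-decomposition of the touching graph on $\cP_i \cup \cP_j$ with bags of
  order at most $b(w+1)$. Hence any $N$ of these pieces span at most $b(w+1)N$
  touching pairs. Summing over the pairs $ij$, we see that every subgraph of the
  touching graph on $\cP$ has average degree at most $h^2 b(w+1) \leq C$. This
  proves \ref{B:sparse}.

  For \ref{B:sum}, write $U = \kappa_1 \cup \dotsb \cup \kappa_g$. Let $\kappa$
  be a key in the sum, say the key of $(u,p)$ with index set $I$. We assign a
  triple $(i, \ell, j)$ to $\kappa$ as follows. First, choose $i \in I$ to
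  minimise $|(\kappa \cap \cP_i) \setminus U|$. Next, let $\ell$ be the least
  index such that $S_\ell^i$ contains $u$ or $p$. As $u$ and $p$ are equal or
  adjacent, $\kappa \cap \cP_i$ consists of one $j'$-cell for each $1 \leq j' <
  \ell$, together with two stars. Finally, let $j$ be the largest $j'$ for which
  this $j'$-cell belongs to $U$, with $j = 0$ if there is none. The two stars
  are not in $U$, because $p$ owns none of $\kappa_1, \dotsc, \kappa_g$. Thus
  $|(\kappa \cap \cP_i) \setminus U| \geq (\ell-1-j) + 2$ and, by the choice of
  $i$,
  \[
    M^{-|\kappa \setminus U|} \leq M^{-k(\ell-j+1)} = \nu^{-(\ell-j+1)}.
  \]
  We now count the keys with a given triple. There are at most $g$ choices for
  the $j$-cell $W$ of $H_i$ containing $u$ and $p$, since there is only one
  $0$-cell and, for $j \geq 1$, each of $\kappa_1, \dotsc, \kappa_g$ contains at
  most one $j$-cell of $H_i$. Moreover, $p \in N^+[x]$ for some $x \in W \cap
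  S_\ell^i$, namely, $x = u$ or $x = p$. By \eqref{eq:cell}, this leaves at most
  $g(w+1)(hw+1)\nu^{\ell-j}$ choices for $p$, each of which owns at most $2^b$
  keys. As there are at most $hL^2$ triples, the sum in \ref{B:sum} is at most
  \[
    hL^2 2^b (w+1)(hw+1) \cdot \frac{g}{\nu} \leq \frac{Cg}{M}. \qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove the following stronger statement. For all $t, r \geq 2$, every $\eps
\in (0,1)$, and every sufficiently large $n$, there is a graph $\Gamma$ on at
most $n^{1+\eps}$ vertices such that, for every $r$-colouring of its edges,
there is a single colour in which every $n$-vertex $K_t$-minor-free graph
appears as a monochromatic induced subgraph of $\Gamma$.

Let $\eta = \eps/4$, let $a$, $b$, and $C$ be given by Lemma~\ref{lem:pieces},
and put $K = C+1$. Let $\delta$ be given by Lemma~\ref{lem:flexible} for $K$, $D
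= 2^C$, and $\eta$. Let $\cN$ be the set of all pairs consisting of an element
of $[2^b a + 1]$ and a family of subsets of $[K]$. We call these pairs
\emph{names}.

Our pattern $F$ is modelled on the labelling scheme of Kannan, Naor, and
Rudich~\cite{KNR}, in which a vertex stores its own name and those of its
out-neighbours. Its vertices are all triples $f = (A_f, \alpha_f, N_f)$ with
$A_f \subseteq [K]$, $|A_f| \leq b$, $\alpha_f \in \cN$, and $N_f \subseteq
\cN$. Distinct vertices $f$ and $g$ are adjacent if $\alpha_f \in N_g$ or
$\alpha_g \in N_f$. Note that $F$ does not depend on $n$.

Apply Lemma~\ref{lem:blow-up} to $F$ and the sets $A_f$ to obtain $q$ and $C_0$.
Let $M = n^{1/a}$, let $d$ be the least integer for which $m = q^d$ satisfies
$m^{1-\eta} \geq M$, and let $Q$ and $\Gamma$ be as in that lemma. Since $m \leq
qM^{1/(1-\eta)}$ and $n$ is large,
\[
  |V(\Gamma)| = C_0 m^b \leq C_0 q^b n^{(1+\eta)/(1-\eta)} \leq n^{1+\eps}.
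\]

Suppose that the edges of $\Gamma$ are $r$-coloured and let $c$, $Z$, and
$(\psi_f)_{f \in V(F)}$ be given by Lemma~\ref{lem:blow-up}. Properties
\ref{A:equal}--\ref{A:induced} are inherited by subsets of $Z$, so, by
Lemma~\ref{lem:flexible}, we may replace $Z$ by a non-empty subset which is $(s,
2^C)$-flexible for every $s \in [K]$. None of these choices depends on the graph
to be embedded.

Now let $H$ be any $K_t$-minor-free graph on $n$ vertices, with the orientation,
pieces, and keys given by Lemma~\ref{lem:pieces}. By \ref{B:sparse}, the
touching graph has a proper vertex colouring $\slot \colon \cP \to [K]$. In
particular, the pieces meeting any one vertex or edge of $H$ have distinct
slots, and so do the pieces of any one key. Given an assignment of values $\val
\colon \cP \to Q$, the \emph{word} of a key $\kappa$ is the set $\{(\slot(P),
\val(P)) : P \in \kappa\}$.

\begin{claim}\label{cl:values}
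  There is an assignment $\val \colon \cP \to Q$ such that
  \begin{enumerate}[label=\textup{(C\arabic*)}, leftmargin=4em]
    \item\label{C:tuple} for every $e$ which is a vertex or an edge of $H$,
      there is $z(e) \in Z$ such that $z(e)_{\slot(P)} = \val(P)$ for every
      piece $P$ meeting $e$;
    \item\label{C:words} no $a+2$ keys with distinct owners all have the same
      word.
  \end{enumerate}
\end{claim}

We postpone the proof of the claim and first use it to embed $H$. Say that two
distinct vertices of $H$ \emph{clash} if they own keys with the same word. Each
vertex owns at most $2^b$ keys and so, by \ref{C:words}, clashes with at most
$2^b a$ others. We may therefore choose $\chi \colon V(H) \to [2^b a + 1]$ so
that clashing vertices receive different numbers. For $v \in V(H)$, define
\begin{align*}
  A(v) &= \{\slot(P) : v \in P \in \cP\}, \\
  \name(v) &= \big(\chi(v), \{\slot(\kappa) : \kappa \text{ is a key owned by } v\}\big) \in \cN,
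\end{align*}
where $\slot(\kappa)$ is the set of slots of the pieces of $\kappa$. These names
have the following property:
\begin{enumerate}[label=(D), leftmargin=4em]
  \item\label{D} if $p \in N^+[u]$, $\name(v) = \name(p)$, and $z(u), z(v)$
    agree on $A(u) \cap A(v)$, then $v = p$.
\end{enumerate}
Indeed, by \ref{B:keys}, $p$ owns a key $\kappa$ all of whose pieces contain
$u$. As $v$ has the same name as $p$, it owns a key $\kappa'$ with
$\slot(\kappa') = \slot(\kappa)$, and all pieces of $\kappa'$ contain $v$. This
common set of slots lies in $A(u) \cap A(v)$, so, by \ref{C:tuple}, $\kappa$ and
$\kappa'$ have the same word. Since $\chi(v) = \chi(p)$, it follows that $v =
p$.

For $v \in V(H)$, let
\[
  f(v) = \big(A(v), \name(v), \{\name(p) : p \text{ is an out-neighbour of } v\}\big),
\]
which is a vertex of $F$ by \ref{B:sparse}, and let $\varphi(v) =
\psi_{f(v)}(z(v))$. We check that $\varphi$ is an induced embedding of $H$ in
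colour $c$.

First, suppose that $\varphi(u) = \varphi(v)$. By \ref{A:equal}, $f(u) = f(v)$
and $z(u), z(v)$ agree on $A(u) = A(v)$. Then \ref{D}, with $p = u$, gives $v =
u$. Hence $\varphi$ is injective.

Next, let $e = up$ be an edge of $H$, oriented from $u$ to $p$. We have
$\name(u) \neq \name(p)$, as otherwise \ref{D}, with $v = u$, would give $u =
p$. Thus $f(u)$ and $f(p)$ are distinct and adjacent in $F$. By \ref{C:tuple},
$z(e)$ agrees with $z(u)$ on $A(u)$ and with $z(p)$ on $A(p)$, so \ref{A:equal}
gives $\varphi(u) = \psi_{f(u)}(z(e))$ and $\varphi(p) = \psi_{f(p)}(z(e))$. By
\ref{A:edge}, these two vertices are joined by an edge of colour $c$.

Finally, suppose that $\varphi(u)\varphi(v)$ is an edge of $\Gamma$, of any
colour. By \ref{A:induced}, $f(u)f(v) \in E(F)$ and $z(u), z(v)$ agree on $A(u)
\cap A(v)$. After exchanging $u$ and $v$ if necessary, we have $\name(v) =
\name(p)$ for some out-neighbour $p$ of $u$. By \ref{D}, $v = p$, so $uv$ is an
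edge of $H$. The copy is therefore induced, and the theorem follows once the
claim is established.

\begin{proof}[Proof of Claim~\ref{cl:values}]
  We use a random version of the greedy embedding in~\cite{FSSTZ}. By
  \ref{B:sparse}, the pieces can be ordered so that each touches at most $C$
  earlier ones. Fix $z^* \in Z$ and start with $z(e) = z^*$ for every vertex and
  edge $e$ of $H$. We process the pieces in order, keeping all $z(e)$ in $Z$. On
  reaching $P$, we choose $\val(P)$ uniformly at random from those $x \in Q$ for
  which
  \[
    z(e)[\slot(P) \gets x] \in Z \qquad \text{for every } e \text{ meeting } P,
  \]
  and replace $z(e)$ by $z(e)[\slot(P) \gets \val(P)]$ for each such $e$.

  There are always at least $M$ choices for $x$. Indeed, given the values chosen
  so far, the current tuple $z(e)$ depends only on the set of earlier pieces
  that meet $e$. If $e$ meets $P$, then all of these pieces touch $P$. So,
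  however large $P$ is, there are at most $2^C$ different tuples $z(e)$ with $e$
  meeting $P$, and flexibility provides at least $m^{1-\eta} \geq M$ choices.
  The pieces meeting a given $e$ have distinct slots, so no coordinate of $z(e)$
  is set twice, and \ref{C:tuple} holds at the end of the process.

  For \ref{C:words}, consider keys $\kappa_1, \dotsc, \kappa_{a+2}$ with
  distinct owners and let $U$ be their union. They can only have the same word
  if they use the same $|\kappa_1|$ slots and any two pieces of $U$ with the
  same slot receive the same value. In that case, each piece of $U$ other than
  the earliest one in its slot must receive a value which has already been
  determined. Conditional on all previous choices, this happens with probability
  at most $1/M$. The probability that the keys all have the same word is
  therefore at most
  \[
    M^{-(|U| - |\kappa_1|)} = \prod_{g=1}^{a+1} M^{-|\kappa_{g+1} \setminus (\kappa_1 \cup \dotsb \cup \kappa_g)|}.
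  \]
  We sum this over $\kappa_{a+2}, \dotsc, \kappa_2$ in turn, using \ref{B:sum}
  each time, and then over the at most $2^b n$ choices for $\kappa_1$. Since
  $M^a = n$, the probability that \ref{C:words} fails is at most
  \[
    2^b n \left(\frac{C(a+1)}{M}\right)^{a+1} = \frac{2^b (C(a+1))^{a+1}}{M},
  \]
  which is less than $1$ for large $n$.
\end{proof}

\end{document}
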